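\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\sph{{\mathbb S}}
\def\cU{{\mathcal U}}
\def\s{{\mathsf s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\title[Spectral curves and global $\star$-roots]{Spectral curves and global $\star$-roots\\ of arbitrary slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30G35; secondary 15A16, 30F99}
\keywords{Slice regular functions, $\star$-roots, $\star$-logarithm, spectral curve, monodromy}

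\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a quaternionic slice regular function $f$ to have a global $k$-th $\star$-root, and we count the roots. The domain is any axially symmetric domain, and nothing is assumed on the zeros of $f$ or of its vector part. If $f$ is not slice preserving, there are three obstructions: an inequality between orders of vanishing, an integer and a sign. When roots exist, their number is $k^2$ or $k$ if the domain has no real points, and $k$ or $\gcd(k,2)$ otherwise. Slice preserving functions are settled separately. In the last part we characterize the functions that have a $\star$-logarithm: they are the never vanishing ones with $\star$-roots of every order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the equation $g^{\star k}=f$ can be solved among slice regular functions, and how many solutions it has.

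\medskip

For a holomorphic function $f\not\equiv0$ on a plane domain the answer is classical. A $k$-th root exists exactly when the winding number of $f$ along every loop avoiding its zeros is a multiple of $k$, and then there are $k$ roots.

A slice regular function $f=f_0+f_v$ is instead encoded by a holomorphic map into $\C\otimes\HH$, which is the algebra of complex $2\times2$ matrices. There are now two eigenvalues, which may vanish, collide, or be exchanged along a loop. Even if roots of the eigenvalues can be chosen consistently, the resulting root of the matrix may have poles. If the domain meets the real axis, the root must also respect a reflection symmetry.

\medskip

Altavilla and Mongodi \cite[Theorems 5.3 and 5.4]{AM} treated the case in which the slices of the domain have simply connected components (a \emph{basic} domain) and the three functions $f_0$, $f^\s$, $f_v^\s$ never vanish; here $\s$ denotes symmetrization. They found $k^2$ roots on domains without real points and $k$ on the others. In \cite{AM2} they applied the same covering method to the $\star$-exponential, assuming that $f^\s$ and $f_v^\s$ never vanish. Slice preserving square roots had been studied in \cite{AdF1}.

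Further existence results follow from the work on the $\star$-logarithm by Altavilla and de Fabritiis \cite{AdF3} and by Gentili, Prezelj and Vlacci \cite{GPV}. On a basic domain, a never vanishing $f$ has a $\star$-logarithm, hence roots of all orders, if $f_v$ has no non-real isolated zeros. When such zeros are present, these papers give counterexamples, a necessary condition and several sufficient conditions. None of these results decides the general case, even on $\HH$, and logarithms give no information on functions with zeros.

\medskip

We remove all the hypotheses, both on the function and on the domain. The double covering used in \cite{AM}, pulled back by the stem function of $f$, is the curve of the eigenvalues, and the roots of $f$ come from scalar roots on this curve through Sylvester's interpolation formula. These are standard tools for matrices: see \cite[Chapter 1]{Hi} for the formula and \cite{KLSS} for singular spectral curves. Our main step is to find exactly when the formula produces no poles. The answer consists of an inequality and of a matching condition between the two sheets at an explicit set of points, which depends on $k$. After joining the sheets near those points, what is left is a problem on winding numbers.

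\medskip

Here is the plan of the paper. Section~\ref{sec:pre} fixes the notation and introduces three orders of vanishing. In Section~\ref{sec:curve} we construct the curve, study the poles (Lemma~\ref{lem:pole}), and define the index and the sign of a function.

Section~\ref{sec:roots} contains the main result, Theorem~\ref{thm:main}, which gives the criterion and the number of roots for every function that is not slice preserving. The numbers $k^2$ and $k$ of \cite{AM} occur when the curve is disconnected; otherwise they drop to $k$ and $\gcd(k,2)$. On basic domains we obtain the optimal form of the theorems of \cite{AM} in purely local terms (Corollary~\ref{cor:basic}). Theorem~\ref{thm:sp} deals with slice preserving functions, so that no case is left.

In Section~\ref{sec:log} we turn to never vanishing functions, for which one integer and one sign govern all the orders $k$ at once. They also give a necessary and sufficient condition for the existence of a $\star$-logarithm (Theorem~\ref{thm:log} and Corollary~\ref{cor:log}). Every value of the integer is attained by an entire function. As an application, $\exp_\star(qi)\star\exp_\star(qj)$ has no $\star$-root of any order $k\ge2$ on $\HH$.

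\section{Preliminaries on slice regular functions}\label{sec:pre}

We use the language of stem functions of \cite{GP}; see also \cite{GSS}. Throughout, $k\ge2$ is an integer and $U_k\subset\C$ is the group of $k$-th roots of unity. The standard basis of $\HH$ is written $(1,i,j,ij)$, the imaginary unit of $\C$ is $\imath$, and $\sph=\{I\in\HH: I^2=-1\}$.

We write $w\in\C\otimes\HH$ as $w=w_0+w_v$, where $w_v=w_1i+w_2j+w_3ij$ and $w_0,\dots,w_3\in\C$. The conjugate $\overline w$ is obtained by conjugating the four coordinates, and $\|w\|$ is the Hermitian norm. The form $w^\s=w_0^2+w_1^2+w_2^2+w_3^2$ is multiplicative, and
\begin{equation}\label{eq:quad}
w_v^2=-w_v^\s,\qquad w^2=2w_0w-w^\s .
\end{equation}
In particular, the vector part of $w^k$ is $w_v$ times a polynomial in $w_0$ and $w_v^\s$.

\begin{assumption}
The set $\cU\subset\C$ is open and invariant under conjugation, and $U=\{x+Iy: x+\imath y\in\cU,\ I\in\sph\}$ is connected. If $U\cap\R\ne\emptyset$, we call $U$ a \emph{slice domain} and put $D=\cU$. Otherwise we call $U$ a \emph{product domain} and put $D=\cU\cap\{\operatorname{Im}z>0\}$. In both cases $D$ is connected. We say that $U$ is \emph{basic} if $D$ is simply connected, but we do not assume this.
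\end{assumption}

As in \cite{AM}, set $TF(z)=\overline{F(\bar z)}$. A \emph{slice regular function} $f:U\to\HH$ is given by a holomorphic \emph{stem function} $F:\cU\to\C\otimes\HH$ with $TF=F$: if $F(x+\imath y)=a+\imath b$ with $a,b\in\HH$, then $f(x+Iy)=a+Ib$. The $\star$-product and $\exp_\star$ correspond to the pointwise product and exponential of stem functions. We denote stem functions by capital letters, so that $f_0,f_v,f^\s,f_v^\s$ correspond to $F_0,F_v,F^\s,F_v^\s$. The function $f$ never vanishes if and only if $F^\s$ never vanishes \cite{GP}. It is \emph{slice preserving} if $F_v\equiv0$, and $\mathcal S_\R(U)$ denotes the set of such functions. All roots and logarithms are required to be slice regular on the whole of $U$.

\begin{remark}\label{rem:D}
On a product domain, restriction to $D$ identifies slice regular functions with all the holomorphic maps $D\to\C\otimes\HH$. On a slice domain they are identified with those fixed by $T$.
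\end{remark}

\subsection{Three orders of vanishing}
Suppose that $f$ is not slice preserving. We call $f$ \emph{degenerate} if $F^\s F_v^\s\equiv0$, and \emph{nondegenerate} otherwise. Degenerate functions exist only on product domains, because $F^\s\ge F_v^\s=\|F_v\|^2$ at real points.

\begin{definition}
For $p\in D$ we set
\[
\delta_p=\min_{h=1,2,3}\ord_pF_h,\qquad e_p=\ord_pF_v^\s-2\delta_p,\qquad
\alpha_p=\min\Big\{\ord_pF_0,\ \tfrac12\ord_pF_v^\s\Big\},
\]
where the zero function has order $+\infty$.
\end{definition}

These numbers are nonnegative, $\delta_p$ is finite, and
\begin{equation}\label{eq:ineq}
\alpha_p\le\delta_p+e_p/2 .
\end{equation}
The $\delta_p$ are the coefficients of the central divisor of Bisi and Winkelmann \cite{BW}, which records the real and spherical zeros of $f_v$. The $e_p$ count the zeros of $f_v$ that remain when those are factored out. If $p$ is real, the leading Taylor coefficient of $F_v$ at $p$ is a nonzero real vector, so $e_p=0$.

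\section{Powers in $\C\otimes\HH$ and the spectral curve}\label{sec:curve}

In this section we translate the equation $G^k=F$ into a scalar one. We begin with a single element $w\in\C\otimes\HH$, whose \emph{eigenvalues} are the roots of $\lambda^2-2w_0\lambda+w^\s$. The following lemma is Sylvester's formula in our notation.

\begin{lemma}\label{lem:point}
Let $w^\s w_v^\s\neq0$. Then the eigenvalues $\lambda_1,\lambda_2$ of $w$ are distinct and nonzero. Put
\[
E_h=\frac12\Big(1+\frac{w_v}{\lambda_h-w_0}\Big),\qquad h=1,2 .
\]
The solutions of $u^k=w$ are the elements $\mu_1E_1+\mu_2E_2$ with $\mu_h^k=\lambda_h$. Moreover, if $e^{\ell_h}=\lambda_h$, then $\exp(\ell_1E_1+\ell_2E_2)=w$.
\end{lemma}

\begin{proof}
We have $\lambda_1\lambda_2=w^\s$, $\lambda_1-w_0=w_0-\lambda_2$ and $(\lambda_h-w_0)^2=-w_v^\s=w_v^2$. This gives the first claim and the relations
\[
E_h^2=E_h,\qquad E_1E_2=E_2E_1=0,\qquad E_1+E_2=1,\qquad w=\lambda_1E_1+\lambda_2E_2 .
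\]
Hence powers and exponentials in the span of $E_1,E_2$ are computed coefficientwise. If $u^k=w$, then $w_v$ is a nonzero multiple of $u_v$. So $u$ lies in the span of $1,w_v$, which is the span of $E_1,E_2$.
\end{proof}

Until Definition~\ref{def:split}, $f$ is nondegenerate. Then $Z=\{F^\s F_v^\s=0\}$ is closed and discrete in $D$.

\begin{definition}
The \emph{spectral curve} of $f$ is
\[
X=\{(z,\lambda)\in(D\setminus Z)\times\C:\ \lambda^2-2F_0(z)\lambda+F^\s(z)=0\}.
\]
\end{definition}

It is an unbranched double covering of $D\setminus Z$, and the coordinate $\lambda$ is a never vanishing holomorphic function on it. On a slice domain, $X$ is invariant under $\sigma(z,\lambda)=(\bar z,\bar\lambda)$. For a function $\mu$ on a $\sigma$-invariant set we write $T\mu=\overline{\mu\circ\sigma}$, so that $T\lambda=\lambda$.

Given $\mu:X\to\C$ and $z\in D\setminus Z$, let $\mu_1,\mu_2$ be the values of $\mu$ at the two points $(z,\lambda_1),(z,\lambda_2)$ over $z$, and set
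\begin{equation}\label{eq:G}
G_\mu(z)=\mu_1E_1+\mu_2E_2=\frac{\mu_1+\mu_2}{2}+\frac{\mu_1-\mu_2}{\lambda_1-\lambda_2}\,F_v(z).
\end{equation}
This does not depend on the order of the two points.

\begin{proposition}\label{prop:X}
The map $\mu\mapsto G_\mu$ is a bijection from the continuous $k$-th roots of $\lambda$ on $X$ to the holomorphic solutions of $G^k=F$ on $D\setminus Z$. On a slice domain, $TG_\mu=G_{T\mu}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:point} gives a bijection over each point. A continuous root of $\lambda$ is holomorphic, and then so is $G_\mu$. Conversely, $\mu_h=2(GE_h)_0$ is continuous if $G$ is. The last claim follows by conjugating \eqref{eq:G}.
\end{proof}

We must now decide which of these solutions extend across $Z$. Consider the set
\[
P_k=\{p\in D:\ ke_p>2\alpha_p\}\subset Z\setminus\R
\]
and the inequality
\begin{equation}\label{eq:A}
k\,\delta_p\ge(k-1)\,\alpha_p .
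\end{equation}
By \eqref{eq:ineq}, this inequality holds automatically at every $p\notin P_k$.

\begin{lemma}\label{lem:pole}
Let $\mu$ be a continuous $k$-th root of $\lambda$ on $X$, and let $p\in Z$.
\begin{enumerate}
\item If $p\notin P_k$, then $G_\mu$ extends holomorphically across $p$.
\item If $p\in P_k$, then $G_\mu$ extends holomorphically across $p$ if and only if \eqref{eq:A} holds at $p$ and $\mu_2/\mu_1\to1$ as $z\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scalar part of $G_\mu$ is bounded near $p$. By Riemann's theorem, $G_\mu$ extends if and only if its vector part is bounded too.

Put $t=|z-p|$. We write $A\asymp B$ if $A/B$ stays between two positive constants as $t\to0$. For each $z$, order the eigenvalues so that $|\lambda_1|\ge|\lambda_2|$, and put $r=\mu_2/\mu_1$; thus $|r|\le1$. The ordering need not be continuous, and it does not affect the condition $r\to1$. From $|\lambda_1|^2+|\lambda_2|^2=2|F_0|^2+2|F_v^\s|$ and $|\lambda_1-\lambda_2|^2=4|F_v^\s|$ we get
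\[
|\mu_1|\asymp t^{\alpha_p/k},\qquad|\lambda_1-\lambda_2|\asymp t^{\delta_p+e_p/2}.
\]
Since $\|F_v\|\asymp t^{\delta_p}$, Formula~\eqref{eq:G} gives
\[
\|(G_\mu)_v\|\asymp|1-r|\;t^{\alpha_p/k-e_p/2}.
\]
If $p\notin P_k$, the exponent is nonnegative, and (1) follows.

If $p\in P_k$, the exponent is negative, so boundedness forces $r\to1$. Suppose then that $r\to1$. As $\lambda_h=\mu_h^k$, we also have
\[
\|(G_\mu)_v\|=\frac{\|F_v\|}{|\mu_1|^{k-1}\,|1+r+\dots+r^{k-1}|}\asymp t^{\delta_p-(k-1)\alpha_p/k},
\]
which is bounded exactly when \eqref{eq:A} holds.
\end{proof}

\subsection{Joining the sheets}
Assume that \eqref{eq:A} holds at every point of $D$. For $p\in P_k$ we then have $\delta_p+e_p/2>\alpha_p$, that is, $\ord_pF_v^\s>2\ord_pF_0$. Hence $F_v^\s/F_0^2$ tends to $0$ at $p$.

Choose a locally finite family of disjoint discs $B_p\subset D$, centred at the points $p\in P_k$, such that $B_p\cap Z=\{p\}$ and $|F_v^\s|<|F_0|^2$ on $B_p\setminus\{p\}$. The two eigenvalues at $z\in B_p\setminus\{p\}$ are
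\begin{equation}\label{eq:omega}
F_0(z)(1\pm\omega),\qquad\text{where }\ \omega^2=-F_v^\s(z)/F_0(z)^2,\quad|\omega|<1 .
\end{equation}
Choose also points $z_p\in B_p\setminus\{p\}$. On a slice domain, make all these choices symmetric under conjugation. The \emph{bridge} at $p$ is the segment
\[
L_p=\{(z_p,\,F_0(z_p)(1+\tau\omega)):\ -1\le\tau\le1\}\subset D\times\C^*,
\]
which joins the two points of $X$ over $z_p$. We set
\[
Y_k=X\cup\bigcup_{p\in P_k}L_p\subset D\times\C^* .
\]
This space is locally path connected, and it is $\sigma$-invariant on a slice domain.

\begin{proposition}\label{prop:Y}
Assume \eqref{eq:A} at every point. Then $\mu\mapsto G_\mu$ induces a bijection from the continuous $k$-th roots of $\lambda$ on $Y_k$ to the holomorphic solutions of $G^k=F$ on $D$. On a slice domain it commutes with $T$.
\end{proposition}

\begin{proof}
Let $\mu$ be a continuous $k$-th root of $\lambda$ on $X$. It has at most one extension to a continuous root on $Y_k$, and the bridges form a locally finite family. By Proposition~\ref{prop:X} and Lemma~\ref{lem:pole}, it is enough to show that $\mu$ extends to $L_p$ if and only if $\mu_2/\mu_1\to1$ at $p$.

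For $z\in B_p\setminus\{p\}$, use \eqref{eq:omega} and principal branches to write
\[
\mu_1=c_1(1+\omega)^{1/k},\qquad\mu_2=c_2(1-\omega)^{1/k},\qquad c_1^k=c_2^k=F_0(z).
\]
For a local continuous choice of $\omega$, the ratio $c_2/c_1\in U_k$ is locally constant. Replacing $\omega$ by $-\omega$ inverts it. Since the punctured disc is connected, the equality $c_1=c_2$ holds at all of its points or at none. As $\omega\to0$ at $p$, it holds if and only if $\mu_2/\mu_1\to1$.

On the other hand, the continuous roots of $\lambda$ on $L_p$ are the functions $c(1+\tau\omega)^{1/k}$ with $c^k=F_0(z_p)$. So $\mu$ extends to $L_p$ if and only if $c_1=c_2$ at $z_p$.
\end{proof}

\begin{lemma}\label{lem:split}
The space $Y_k$ is disconnected if and only if $P_k=\emptyset$ and $f_v^\s$ is a square in $\mathcal S_\R(U)$. In that case it has two components and, on a slice domain, $\sigma$ exchanges them.
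\end{lemma}

\begin{proof}
Every component of $X$ covers the connected set $D\setminus Z$, so a single bridge makes $Y_k$ connected. The double covering $X$ is disconnected if and only if it has a section. This means that $F_v^\s=S^2$ with $S$ holomorphic on $D\setminus Z$, hence on $D$ by Riemann's theorem. The components are then the graphs of $F_0\pm\imath S$. On a slice domain, $S^2\ge0$ on $D\cap\R$, so $S$ is real there and $TS=S$. Therefore $\sigma$ exchanges the two graphs.
\end{proof}

\subsection{The index and the sign}
We now allow $f$ to be any function that is not slice preserving.

\begin{definition}\label{def:split}
We call $f$ \emph{$k$-split} if it is nondegenerate, $f_v^\s$ is a square in $\mathcal S_\R(U)$, and $ke_p\le2\alpha_p$ for all $p\in D$.
\end{definition}

If $f$ is degenerate, then $F_v^\s\equiv0$ or $F_v^\s=-F_0^2$, so $\alpha_p=\ord_pF_0$. Thus \eqref{eq:A} forces $F_0\not\equiv0$. In this case we let $Y_k$ be the graph of $F_0$ over $\{F_0\ne0\}$, which is connected.

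\begin{definition}
Assume \eqref{eq:A} at every point. The \emph{index} $\kappa_k(f)\ge0$ is the greatest common divisor of the winding numbers of $\lambda$ around $0$ along the loops of $Y_k$. It is $0$ if they all vanish.
\end{definition}

By the lifting criterion for coverings, $\lambda$ has a continuous $n$-th root on $Y_k$ if and only if $n$ divides $\kappa_k(f)$. It has a continuous logarithm if and only if $\kappa_k(f)=0$.

\begin{definition}\label{def:sign}
Suppose that $U$ is a slice domain, $Y_k$ is connected and $\kappa_k(f)$ is even. Let $\pm\rho$ be the continuous square roots of $\lambda$ on $Y_k$. The \emph{sign} $\varepsilon_k(f)\in\{\pm1\}$ is defined by $T\rho=\varepsilon_k(f)\rho$. In all other cases we put $\varepsilon_k(f)=1$.
\end{definition}

\begin{remark}\label{rem:sign}
In the first case of Definition~\ref{def:sign}, the sign can be read on a single path $\gamma:[0,1]\to Y_k$ from a point $x\in X$ to $\sigma(x)$. If $\theta$ is a continuous argument of $\lambda\circ\gamma$, then $\rho\circ\gamma=\pm|\lambda\circ\gamma|^{1/2}e^{\imath\theta/2}$, whence
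\[
\varepsilon_k(f)=e^{\imath(\theta(0)+\theta(1))/2}.
\]
Replacing $f$ by $-f$ replaces $\lambda$ by $-\lambda$. This preserves $\delta_p,e_p,\alpha_p$ and the index and, in the case at hand, reverses the sign.
\end{remark}

\begin{remark}
Moving $z_p$ in the punctured disc slides $L_p$ inside $D\times\C^*$ with its endpoints on $X$. Hence the index and the sign do not depend on our choices. For a polynomial on $\HH$, the set $Z$ is finite and $H_1(Y_k,\Z)$ is finitely generated, so finitely many loops determine the index.
\end{remark}

\section{Global $\star$-roots of a slice regular function}\label{sec:roots}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $U$ be any axially symmetric domain, and let $f:U\to\HH$ be slice regular and not slice preserving. Then $f$ has a $k$-th $\star$-root if and only if the following conditions hold:
\begin{enumerate}
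\item[\rm(A)] $k\delta_p\ge(k-1)\alpha_p$ for every $p\in D$;
\item[\rm(B)] $k$ divides $\kappa_k(f)$;
\item[\rm(C)] $k$ is odd or $\varepsilon_k(f)=1$.
\end{enumerate}
In that case the exact number of $k$-th $\star$-roots is
\[
\begin{array}{c|cc}
 & f\text{ is $k$-split} & f\text{ is not $k$-split}\\ \hline
U\cap\R=\emptyset & k^2 & k\\
U\cap\R\ne\emptyset & k & \gcd(k,2)
\end{array}
\]
\end{theorem}

\begin{proof}
Suppose first that $f$ is nondegenerate. Condition (A) is necessary by Proposition~\ref{prop:X} and Lemma~\ref{lem:pole}, so assume it. Let $\mathcal M$ be the set of continuous $k$-th roots of $\lambda$ on $Y_k$. It is nonempty exactly when (B) holds. By Lemma~\ref{lem:split}, it then has $k^2$ elements if $f$ is $k$-split and $k$ elements otherwise. On a product domain (C) is automatic, and Proposition~\ref{prop:Y} and Remark~\ref{rem:D} give the statement.

On a slice domain we assume (B) and count the elements of $\mathcal M$ fixed by $T$. If $f$ is $k$-split, (C) is automatic and $\sigma$ exchanges the two components of $Y_k$. Each of the $k$ roots on one component then has exactly one $T$-invariant extension.

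If $f$ is not $k$-split, fix $\mu\in\mathcal M$. Then $\mathcal M=\{\xi\mu:\xi\in U_k\}$, and $T\mu=\zeta\mu$ for some $\zeta\in U_k$. Since $T(\xi\mu)=\xi^{-1}\zeta\mu$, the root $\xi\mu$ is fixed if and only if $\xi^2=\zeta$. For odd $k$ this equation has one solution in $U_k$. For even $k$ it has two solutions if $\zeta^{k/2}=1$, and none otherwise. Taking $\rho=\mu^{k/2}$ in Definition~\ref{def:sign} shows that $\zeta^{k/2}=\varepsilon_k(f)$. This completes the nondegenerate case.

Now let $f$ be degenerate, so that $U$ is a product domain, and let $G^k=F$. Then $F_v=bG_v$ with $b$ holomorphic and $b\not\equiv0$. If $F_v^\s\equiv0$, it follows that $G_v^2=-G_v^\s\equiv0$, and so
\begin{equation}\label{eq:d1}
F_0=G_0^k,\qquad F_v=kG_0^{k-1}G_v .
\end{equation}
If $F^\s\equiv0$, then $G^\s\equiv0$. By \eqref{eq:quad}, $G^k=(2G_0)^{k-1}G$, and so
\begin{equation}\label{eq:d2}
F_0=2^{k-1}G_0^k,\qquad F_v=2^{k-1}G_0^{k-1}G_v .
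\end{equation}
Either system forces $G_0\not\equiv0$, hence $F_0\not\equiv0$. Conversely, in the respective cases, a holomorphic solution of \eqref{eq:d1} has $G_v^\s\equiv0$ and one of \eqref{eq:d2} has $G^\s\equiv0$. It therefore satisfies $G^k=F$.

If $F_0\equiv0$, there are thus no roots, and (A) fails. If $F_0\not\equiv0$, the first equation of the relevant system has a holomorphic solution $G_0$ exactly when $k$ divides all the winding numbers of $F_0$, and then it has $k$ solutions. Each of them has order $\alpha_p/k$ at $p$. The second equation determines $G_v$, which is holomorphic exactly when (A) holds.
\end{proof}

\begin{remark}
The proof gives all the roots in terms of one of them, $G$. If $f$ is not $k$-split, they are the $\xi G$ with $\xi\in U_k$, where $\xi$ must be real on a slice domain. If $f$ is $k$-split and $F_v^\s=S^2$, they are
\[
\Big(\frac{\xi+\eta}{2}+\frac{\xi-\eta}{2\imath}\,\frac{F_v}{S}\Big)G,\qquad\xi,\eta\in U_k,
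\]
where $\eta=\bar\xi$ on a slice domain. The quotient $F_v/S$ may have poles, but these products do not.
\end{remark}

On a basic domain, the first column of the table is described by local conditions alone.

\begin{corollary}\label{cor:basic}
Let $U$ be basic and $f$ nondegenerate. Consider the conditions
\begin{equation}\label{eq:basic}
e_p\in2\Z,\qquad ke_p\le2\alpha_p,\qquad\alpha_p\in k\Z,\qquad\ord_pF^\s\in k\Z\qquad\text{for all }p\in D.
\end{equation}
On a product domain, $f$ has exactly $k^2$ $k$-th $\star$-roots if and only if \eqref{eq:basic} holds. On a slice domain, \eqref{eq:basic} implies that $f$ has exactly $k$ of them, and the converse is true for $k\ge3$.
\end{corollary}

\begin{proof}
A nonzero holomorphic function on the simply connected domain $D$ is an $n$-th power if and only if $n$ divides the orders of all its zeros. So the first two conditions say that $f$ is $k$-split, and then (A) and (C) hold. In that case (B) says that $F_0+\imath S$ and $F_0-\imath S$ are both $k$-th powers, where $S^2=F_v^\s$. Their orders at $p$ have minimum $\alpha_p$ and sum $\ord_pF^\s$. Hence (B) is equivalent to the last two conditions, and we conclude by the table.
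\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorems 5.3 and 5.4]{AM}, the numbers $e_p$, $\alpha_p$ and $\ord_pF^\s$ are all zero. Those theorems also apply to continuous stem functions. So does our proof when $Z=\emptyset$, since Proposition~\ref{prop:X} and Lemma~\ref{lem:split} then hold with continuous functions in place of holomorphic ones.
\end{remark}

\subsection{Slice preserving functions}
A root of a slice preserving function can have its vector part in any direction, and the answer takes a different form. We need a lemma on sums of two squares. For $\HH$ and the unit ball it can be found in \cite{AdF2}; see also \cite{AB} for a related statement on basic domains.

\begin{lemma}\label{lem:squares}
If $n\in\mathcal S_\R(U)$ is nonnegative on $U\cap\R$, then $n=a^2+b^2$ with $a,b\in\mathcal S_\R(U)$.
\end{lemma}

\begin{proof}
On a product domain take $A=(N+1)/2$ and $B=\imath(N-1)/2$ on $D$. On a slice domain it suffices to find a holomorphic $u:D\to\C$ with $N=u\,Tu$, and to take $A=(u+Tu)/2$ and $B=(u-Tu)/(2\imath)$. We may assume $N\not\equiv0$.

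The real zeros of $N$ have even order. By the Weierstrass theorem there is a holomorphic $u_0$ whose zeros are those of $N$ in the upper half-plane, with the same orders, and the real ones, with half the orders. Then $M=N/(u_0\,Tu_0)$ never vanishes, $TM=M$, and $M>0$ on $D\cap\R$. By Tietze's theorem, extend $\frac12\log M$ from $D\cap\R$ to a continuous $\varphi:D\to\R$. Put
\[
v(z)=e^{\varphi(z)}\ \text{ if }\operatorname{Im}z\le0,\qquad v(z)=M(z)e^{-\varphi(\bar z)}\ \text{ if }\operatorname{Im}z\ge0 .
\]
Then $v$ is continuous and never vanishing, and $v\,Tv=M$.

Since $H^1(D,\mathcal O)=0$ \cite[\S26]{Fo}, the exponential sequence shows that every class in $H^1(D,\Z)$ is given by the winding numbers of a never vanishing holomorphic function. Hence $v=u_1e^\psi$ with $u_1$ holomorphic and $\psi$ continuous. The continuous function $\chi=\psi+T\psi$ satisfies $e^\chi=M/(u_1\,Tu_1)$, so it is holomorphic, and $T\chi=\chi$. We take $u=u_0u_1e^{\chi/2}$.
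\end{proof}

\begin{theorem}\label{thm:sp}
Let $f\in\mathcal S_\R(U)$, $f\not\equiv0$. Then $f$ has a $k$-th $\star$-root if and only if one of the following holds:
\begin{enumerate}
\item $f=h^k$ or $f=-h^k$ for some $h\in\mathcal S_\R(U)$;
\item $k$ is even and $f=(-n)^{k/2}$ for some $n\in\mathcal S_\R(U)$ that is nonnegative on $U\cap\R$.
\end{enumerate}
The roots are then infinitely many, with one exception: if $U$ is a slice domain, $k=2$ and $f=h^2$, they are just $\pm h$.
\end{theorem}

\begin{proof}
Let $G^k=F_0$. Choose a disc in $D$ on which $F_0$ never vanishes and $G_v^\s=S^2$ for a holomorphic $S$, possibly zero. The functions $\mu_\pm=G_0\pm\imath S$ satisfy $(G-\mu_\pm)^\s=0$. The scalar $F_0-\mu_\pm^k=G^k-\mu_\pm^k$ has $G-\mu_\pm$ as a factor, so its square is zero by multiplicativity. Thus $\mu_+^k=\mu_-^k=F_0$. It follows that $\mu_-=\zeta\mu_+$ for a constant $\zeta\in U_k$, and $2G_0=(1+\zeta)\mu_+$.

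If $\zeta\ne-1$, then $F_0=cG_0^k$ on the disc, hence on $D$, with $c=2^k(1+\zeta)^{-k}$. This constant is real because $1+\bar\zeta=(1+\zeta)/\zeta$. So (1) holds with $h=|c|^{1/k}g_0$. If $\zeta=-1$, then $k$ is even, $G_0\equiv0$ and $G^2=-G^\s$. So (2) holds with $n=g^\s$.

Conversely, in case (2) write $n=a^2+b^2$ by Lemma~\ref{lem:squares}. Then $aI+bJ$ is a root for all orthogonal $I,J\in\sph$. If $f=-h^k$, then $he^{\pi I/k}$ is a root for all $I\in\sph$. If $f=h^k$ and $k\ge3$, the same is true of $he^{2\pi I/k}$. Each of these families is infinite.

It remains to consider $k=2$ and $f=h^2$. On a product domain this falls under (2), with $n=-h^2$. On a slice domain a root satisfies $G_0G_v\equiv0$. If $G_0\equiv0$, then $h^2=-g^\s\le0$ on $U\cap\R$, which forces $h\equiv0$. So $G_v\equiv0$ and $g=\pm h$.
\end{proof}

Finally, by \eqref{eq:quad}, the roots of $f\equiv0$ are the functions with $g_0\equiv g^\s\equiv0$. There is one on a slice domain, and there are infinitely many on a product domain.

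\subsection{Examples}

\begin{example}
Let $f(q)=(qi+j)^{\star3}=-(q^2+1)(qi+j)$, so that $f^\s=f_v^\s=(q^2+1)^3$. On the unit ball $f$ is $3$-split and has three cubic $\star$-roots. On $\HH$ the function $f_v^\s$ is not a square, so $qi+j$ is the only one.
\end{example}

\begin{example}
The function $f(q)=q^2-q(i+j)+ij$ is examined by hand in \cite[Example 5.2]{AM}. Here $f_v^\s=2q^2+1$ is not a square on $\HH$ or on $\HH\setminus\R$, and
\[
-f=\tfrac12\big(1+q(i+j)-ij\big)^{\star2}.
\]
By Remark~\ref{rem:sign}, (A) and (B) hold for $f$ with $k=2$ on both domains, while $\varepsilon_2(f)=-1$ on $\HH$. So $f$ has exactly two square $\star$-roots on $\HH\setminus\R$ and none on $\HH$, where the only obstruction is the sign.
\end{example}

\begin{example}\label{ex:six}
A polynomial can have $\star$-roots of orders $2$ and $3$ and none of order $6$. Put $\Lambda=q^2+1$ and $v=(q^3-3q)j+(3q^2-1)ij$. Then $v^{\star2}=-\Lambda^3$, and the stem function of $v$ has no zeros. The function $u=\Lambda+\Lambda^{-1}v$ has poles, but
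\[
u^{\star2}=\Lambda^2-\Lambda+2v,\qquad u^{\star3}=\Lambda^3-3\Lambda^2+(3\Lambda-1)v
\]
are polynomials. So $f=u^{\star6}$ is both a square and a cube on $\HH$. We have
\[
f_0=(\Lambda^3-3\Lambda^2)^2-(3\Lambda-1)^2\Lambda^3,\qquad f_v=2(\Lambda^3-3\Lambda^2)(3\Lambda-1)v .
\]
At $p=\imath$ this gives $\delta_p=2$, $e_p=3$ and $\alpha_p=3$, so (A) fails for $k=6$.
\end{example}

\section{Monodromy and $\star$-logarithms}\label{sec:log}

Let $f$ be never vanishing and not slice preserving. Then $F_0$ and $F_v^\s$ have no common zeros, so $\alpha_p=0$ for all $p$ and (A) always holds. For nondegenerate $f$ we have $P_k=\{p:e_p>0\}$. Hence $P_k$, $Y_k$, the index and the sign do not depend on $k$, and we write $P$, $Y$, $\kappa(f)$ and $\varepsilon(f)$.

\begin{theorem}\label{thm:log}
Let $f:U\to\HH$ be slice regular, never vanishing and not slice preserving.
\begin{enumerate}
\item $f$ has a $k$-th $\star$-root if and only if $k$ divides $\kappa(f)$ and, when $k$ is even, $\varepsilon(f)=1$.
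\item $f$ has a $\star$-logarithm if and only if $\kappa(f)=0$ and $\varepsilon(f)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main}. If $f=\exp_\star(g)$, then $\exp_\star(g/k)$ is a $k$-th root for every $k$, so $\kappa(f)=0$ and $\varepsilon(f)=1$ by (1).

Conversely, assume these two equalities. If $f$ is degenerate, then $U$ is a product domain, $F_v^2\equiv0$, and $F_0=e^H$ with $H$ holomorphic. Then $H+F_v/F_0$ is a logarithm of $F$.

Let $f$ be nondegenerate, and let $\ell$ be a continuous logarithm of $\lambda$ on $Y$. On a slice domain we can arrange that $T\ell=\ell$. If $Y$ is disconnected, this follows from Lemma~\ref{lem:split}. If $Y$ is connected, then $T\ell=\ell+2\pi\imath m$ for some $m\in\Z$. Taking $\rho=e^{\ell/2}$ gives $(-1)^m=\varepsilon(f)=1$, so $\ell+\pi\imath m$ is a logarithm of $\lambda$ fixed by $T$.

Define $G_\ell$ by \eqref{eq:G}. It is holomorphic on $D\setminus Z$, it is fixed by $T$ on a slice domain, and $\exp G_\ell=F$ by Lemma~\ref{lem:point}. It remains to show that it is bounded near each $p\in Z$.

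Over a small punctured disc at $p$, the curve $X$ has at most two components. On each of them $\lambda$ stays in a small disc centred at an eigenvalue of $F(p)$, which is nonzero. There $\ell$ is a fixed branch of $\log\lambda$, so it is bounded. With $t=|z-p|$, we have
\[
\|(G_\ell)_v\|\asymp|\ell_1-\ell_2|\;t^{-e_p/2},
\]
which settles the case $e_p=0$. If $p\in P$, then in the notation of \eqref{eq:omega}
\[
\ell_1-\ell_2=\Log(1+\omega)-\Log(1-\omega),
\]
where $\Log$ is the principal branch. Indeed, the difference of the two sides lies in $2\pi\imath\Z$, so its modulus is constant on $B_p\setminus\{p\}$, and it vanishes at $z_p$ because $\ell$ is continuous on the bridge. As $F_0(p)\ne0$, we get $|\ell_1-\ell_2|\asymp|\omega|\asymp t^{\delta_p+e_p/2}$. So $G_\ell$ is bounded in this case too.
\end{proof}

In particular, the behaviour seen in Example~\ref{ex:six} does not occur for these functions. The next statement includes the slice preserving case.

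\begin{corollary}\label{cor:log}
For a never vanishing slice regular function $f$ on any axially symmetric domain, the following are equivalent:
\begin{enumerate}
\item $f$ has a $\star$-logarithm;
\item $f$ has a $k$-th $\star$-root for every $k$;
\item $f$ has a $k$-th $\star$-root for infinitely many even $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(3)\Rightarrow(1)$ needs proof, and by Theorem~\ref{thm:log} we may assume that $f$ is slice preserving. If $G^k=F_0$, then $F_0^2=(G^\s)^k$. So (3) forces all the winding numbers of $F_0$ to vanish, and $F_0=\pm e^H$ with $H$ holomorphic. On a slice domain, choose the sign and the branch so that $H$ is real at one real point; then $TH=H$. Now $h$ or $h+\pi i$ is a $\star$-logarithm of $f$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:log}, the orders of the roots of $f$ (including the order $1$) form one of the following sets: all positive integers, all odd ones, or the divisors of some $m\ge1$. Exponentials give the first set. We conclude by showing that the others already occur on $\HH$.

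\begin{proposition}\label{prop:ex}
The entire function
\[
g(q)=\tfrac1{\sqrt2}\big(\sin q-(\cos q)(i+j)-(\sin q)\,ij\big)
\]
never vanishes, and $\kappa(g^{\star m})=m$ for every $m\ge1$. Moreover, on $\HH$:
\begin{enumerate}
\item $g^{\star m}$ has a $k$-th $\star$-root if and only if $k$ divides $m$;
\item $\exp_\star(qi)\star\exp_\star(qj)$ has no $k$-th $\star$-root for any $k\ge2$;
\item $-\exp_\star(qi+j)$ has a $k$-th $\star$-root if and only if $k$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $G^\s\equiv1$, $G_0=(\sin z)/\sqrt2$ and $G_v^\s=1-G_0^2$. Let $p_\pm=\pm\pi/2+\imath y_0$, where $y_0>0$ and $\cosh y_0=\sqrt2$. Then $G_0(p_\pm)=\pm1$, and $p_\pm$ are simple zeros of $G_v^\s$. Along the polygonal path with vertices $p_-,-\pi/2,\pi/2,p_+$, the function $G_0$ is real and increases from $-1$ to $1$. The eigenvalues $G_0\pm\imath\sqrt{1-G_0^2}$ therefore describe the upper and lower halves of the unit circle.

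Shorten the path slightly at both ends and lift it to the first sheet. Continue over a small circle around $p_+$, which exchanges the sheets while $\lambda$ stays close to $1$. Return on the second sheet, and close up over a small circle around $p_-$. We obtain a loop $\gamma$ in the spectral curve of $g$ along which $\lambda$ has winding number $-1$.

Let $f=g^{\star m}$. By \eqref{eq:quad}, $F_v=bG_v$, where $b$ is a polynomial of degree $m-1$ in $G_0$. So $b\not\equiv0$, and $F_v^\s=b^2G_v^\s$ has odd order at $p_+$. Thus $f$ is nondegenerate and its space $Y$ is connected. Deform $\gamma$ slightly so that its projection avoids the zeros of $b$. The map $(z,\lambda)\mapsto(z,\lambda^m)$ sends it to a loop in the spectral curve of $f$ with winding number $-m$. Hence $\kappa(f)$ divides $m$. Since $f$ has an $m$-th root, $\kappa(f)=m$, and (1) follows from Theorem~\ref{thm:log}.

For (2), the identity $g^{\star2}=2g_0g-1$ gives
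\[
-g^{\star2}=\cos^2q+(\sin q\cos q)(i+j)+(\sin^2q)\,ij=\exp_\star(qi)\star\exp_\star(qj).
\]
The function $g^{\star2}$ has index $2$ and sign $1$. By Remark~\ref{rem:sign}, its opposite has index $2$ and sign $-1$, so it has no roots.

For (3), let $f=\exp_\star(qi+j)$, so that $\kappa(f)=0$ and $\varepsilon(f)=1$. Here $F_v=b\,(zi+j)$ with $b=\sin\sqrt{z^2+1}/\sqrt{z^2+1}$ entire. Hence $F_v^\s=b^2(z^2+1)$ is not a square, and $Y$ is connected. By Remark~\ref{rem:sign}, $\kappa(-f)=0$ and $\varepsilon(-f)=-1$.
\end{proof}

\begin{remark}
It is shown in \cite{AdF3} that the function in (3) has no $\star$-logarithm. The same paper gives a necessary condition for a function with $f^\s\equiv1$ on a slice domain to have one: $f$ must equal $1$ at the non-real isolated zeros of $f_v$. For $f=g^{\star2}$ these zeros lie over the points where $G_0=\pm1$, and there $F_0=2G_0^2-1=1$. So the condition is satisfied, yet $f$ has no $\star$-logarithm, because $\kappa(f)=2$.
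\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} A. Altavilla and C. Bisi, \emph{(Semi-)Models for slice regular functions on real division algebras}, arXiv:2609.06463.

\bibitem{AdF2} A. Altavilla and C. de Fabritiis, \emph{s-Regular functions which preserve a complex slice}, Ann. Mat. Pura Appl. \textbf{197} (2018); arXiv:1801.01318.

\bibitem{AdF1} A. Altavilla and C. de Fabritiis, \emph{$*$-exponential of slice-regular functions}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1806.10446.

\bibitem{AdF3} A. Altavilla and C. de Fabritiis, \emph{$*$-Logarithm for slice regular functions}, arXiv:2106.04227.

\bibitem{AM} A. Altavilla and S. Mongodi, \emph{Slice regular functions as covering maps and global $\star$-roots}, arXiv:2109.06920.

\bibitem{AM2} A. Altavilla and S. Mongodi, \emph{The $*$-exponential as a covering map}, arXiv:2310.01137.

\bibitem{BW} C. Bisi and J. Winkelmann, \emph{Invariants and automorphisms for slice regular functions}, arXiv:2411.15896.

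\bibitem{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{GPV} G. Gentili, J. Prezelj and F. Vlacci, \emph{On a definition of logarithm of quaternionic functions}, arXiv:2108.08595.

\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.

\bibitem{GP} R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

\bibitem{Hi} N. J. Higham, \emph{Functions of Matrices: Theory and Computation}, SIAM, 2008.

\bibitem{KLSS} S. Klein, E. L\"ubcke, M. U. Schmidt and T. Simon, \emph{Singular curves and Baker--Akhiezer functions}, arXiv:1609.07011.

\end{thebibliography}

\end{document}
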